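\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dpi}{\,\mathrm d\pi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Optimal variance reduction for diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding a measure-preserving drift to a reversible Langevin diffusion lowers the asymptotic variance of time averages. We determine how much can be gained. On every compact manifold of dimension $d\ge3$, and for every smooth positive target density, the smallest worst-case asymptotic variance that a drift bounded by $k$ can achieve has the exact order
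\[
k^{-\frac{4d-2}{4d-3}}\,(\log k)^{-\frac{2d-4}{4d-3}} .
\]
On $\R^d$, we also show that the reduction of the variance requires no growth condition and no spectral gap, as long as the diffusion does not explode.
\end{abstract}

\noindent\textbf{MSC} Primary: 60J60; Secondary: 65C05, 35J15, 76R50

\section{Introduction}

A Markov Chain Monte Carlo algorithm estimates $\int f\dpi$ by averaging $f$ along a Markov process with invariant distribution $\pi$. Many processes share the same $\pi$, and the asymptotic variance of the average is a standard way to rank them. Optimal processes have been identified for finite chains \cite{CCHP} and, in terms of the spectral gap, for Gaussian diffusions with linear drift \cite{LNP}. Our goal is to find the optimal asymptotic variance for diffusions with a general target.

Here is the setting. Let $M$ be $\R^d$ or a compact connected Riemannian manifold without boundary, and let $\pi$ have density proportional to $e^{-U}$. We call a vector field $C$ a \emph{drift} if $\dv(Ce^{-U})=0$, and we consider
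\begin{equation}\label{eq:diff}
\mathrm dX_t=\sqrt2\,\mathrm dW_t-\nabla U(X_t)\,\mathrm dt+C(X_t)\,\mathrm dt .
\end{equation}
The generator is $-L_C$, where $L_C=L-C\cdot\nabla$ and $L=-\Delta+\nabla U\cdot\nabla$. For $f$ of mean zero, $\sigma^2_C(f)$ denotes the variance in the central limit theorem for $t^{-1/2}\int_0^tf(X_s)\,\mathrm ds$. Hwang, Normand and Wu \cite{HNW} proved that
\begin{equation}\label{eq:HNW}
\sigma_C^2(f)\le\sigma_0^2(f)
\end{equation}
on compact manifolds, and on $\R^d$ under growth conditions on $U$ and $C$. They also gave a criterion for strict improvement of the worst case
\[
V(C)=\sup\Big\{\sigma_C^2(f):\ \int f\dpi=0,\ \int f^2\dpi=1\Big\}.
\]
They concluded by asking how small the variance can be made with a drift of given norm, and how to construct such a drift.

Inequality \eqref{eq:HNW} and the limit of $\sigma^2_{kC}(f)$ as $k\to\infty$ are also studied in \cite{RBS,DLP}. Huang, Mao and Wang \cite{HMW} prove \eqref{eq:HNW} on complete manifolds, assuming a Poincar\'e inequality and growth conditions that imply a sector condition. The drifts whose large multiples give arbitrarily fast relaxation are characterized in \cite{CKRZ} and, for time averages, in \cite{SW}. Accelerating drifts are constructed in \cite{CFIN,FLLX}. In the opposite direction, variational principles give lower bounds of order $k^{-2}$ on the variance for a drift of size $k$; see \cite{DGS}, and \cite{SFT}, where the same quantity measures heat transfer from a given source. These works do not determine the order of
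\[
V_*(k)=\inf\{V(C):\ C\text{ is a smooth drift},\ \|C\|_\infty\le k\}.
\]

Our main result, Theorem \ref{th:main}, is that on every compact $M$ of dimension $d\ge3$,
\begin{equation}\label{eq:main}
V_*(k)\asymp k^{-\gamma}(\log k)^{-\beta},\qquad \gamma=\frac{4d-2}{4d-3},\qquad\beta=\frac{2d-4}{4d-3}.
\end{equation}
For $d=3$ this is $k^{-10/9}(\log k)^{-2/9}$. This answers the question of \cite{HNW} up to constant factors, for the worst case and the uniform norm. Since $1<\gamma<2$, the bound $k^{-2}$ is far from attainable, and yet the variance can be made much smaller than the time $1/k$ needed to cross $M$. To our knowledge, neither fact was known. We also show, in Theorem \ref{th:Rd}, that \eqref{eq:HNW} holds on $\R^d$ for every non-explosive diffusion \eqref{eq:diff}.

Informally, an optimal drift works as follows. It cuts $M$ into well-stirred tanks of volume $\delta^d$ and carries the process through all of them in a cyclic order, spending a time $\delta/k$ in each. A cyclic chain of this kind has worst-case variance of order $\delta/k$. However, the Brownian motion leaks between tanks that are close in space and far apart on the cycle, and this limits how small $\delta$ can be. The logarithm is gained by giving the tanks exponentially thin fins, which replace one large leak by many small ones.

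Section \ref{sec:general} contains two general inequalities, one for each direction of \eqref{eq:main}. Section \ref{sec:results} states the two theorems, and proves the result on $\R^d$ and the lower bound in \eqref{eq:main}. The drift is constructed in Section \ref{sec:constr}. Sections \ref{sec:ext} and \ref{sec:concl} give some consequences and open questions.

\section{General results}\label{sec:general}

\subsection{Notation}

All functions are real. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of $L^2(\pi)$, and $\|\cdot\|_1$ for the norm of $L^1(\pi)$. We put $\pi(h)=\int h\dpi$, $\Var(h)=\|h-\pi(h)\|^2$ and $\E(h)=\int|\nabla h|^2\dpi$. Constants, including those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $M$ and $U$.

In the rest of this section, $M$ is compact and $U$, $C$ are smooth. We use the following standard facts, see \cite{HNW}. The adjoint of $L_C$ is $L_{-C}$, and $\la L_Ch,h\ra=\E(h)$. If $f\in L^2(\pi)$ has mean zero, then $L_Ch=f$ has a unique solution $h\in H^2$ of mean zero, and $\sigma_C^2(f)=2\la f,h\ra=2\E(h)$. Therefore
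\[
\Lambda(C):=2/V(C)
\]
is the largest $\Lambda$ such that
\begin{equation}\label{eq:Lambda}
\Lambda\,\E(h)\le\|L_Ch\|^2\qquad\text{for all }h\in H^2 .
\end{equation}

\subsection{A variational bound}

The first lemma is a form of a known variational principle, see \cite{FP,KLO,HMW}. Put
\[
b_C(g)=\sup\Big\{\int g\,C\cdot\nabla\eta\dpi:\ \E(\eta)\le1\Big\}.
\]

\begin{lemma}\label{lem:var}
If $\lambda\Var(g)\le\E(g)+b_C(g)^2$ for all $g\in H^1$, then $\Lambda(C)\ge\lambda$.
\end{lemma}

\begin{proof}
Let $h_\pm=L_{\pm C}^{-1}f$, $g=(h_++h_-)/2$ and $\eta=(h_+-h_-)/2$. Then $L\eta=C\cdot\nabla g$, so $b_C(g)^2=\E(\eta)$. By duality, $\la f,h_+\ra=\la f,h_-\ra$. Hence
\[
\tfrac12\sigma_C^2(f)=\la f,g\ra=\tfrac12\big(\E(h_+)+\E(h_-)\big)=\E(g)+\E(\eta)\ge\lambda\|g\|^2 .
\]
Thus $\|g\|\le\|f\|/\lambda$, and $\sigma_C^2(f)\le2\|f\|^2/\lambda$.
\end{proof}

\subsection{The main inequality}

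Let
\[
s=\inf\{\|L_Ch\|:\ \Var(h)=1\}
\]
be the singular value gap of $L_C$, in the sense of \cite{Chat,EL}. The next lemma says that a bump which moves slowly on the time scale $1/\Lambda$ must have mass at least of order $s/\Lambda$.

\begin{lemma}\label{lem:key}
Let $\Lambda\le\Lambda(C)$ and $0<\mu\le\Lambda/4$. Let $G$ be smooth, with $0\le G\le1$ and $\|L_CG\|_1\le\mu\|G\|^2/2$. Then
\[
\min(s,\mu)\,\|G\|^2\le128\,\mu\,\pi(G)^2 .
\]
\end{lemma}

\begin{proof}
Let $R_\lambda=\lambda(\lambda+L_C)^{-1}$, which is a Markov operator preserving $\pi$, and let $p(\lambda)=\la G,(\lambda+L_C)^{-1}G\ra$. Since $G\ge0$, the function $p$ is nonincreasing. Since $G\le1$,
\[
\mu p(\mu)=\|G\|^2-\mu^{-1}\la G,R_\mu L_CG\ra\ge\|G\|^2-\mu^{-1}\|L_CG\|_1\ge\|G\|^2/2 .
\]
So $p(\lambda)\ge\|G\|^2/(2\mu)\ge2\|G\|^2/\Lambda$ for $\lambda\le\mu$.

For any $u\in H^2$ we have $\|L_Cu\|\le\|(\lambda+L_C)u\|$, because $\la L_Cu,u\ra\ge0$. Take $u=(\lambda+L_C)^{-1}G$ with $\lambda\le\mu$. Then \eqref{eq:Lambda} gives $\E(u)\le\|G\|^2/\Lambda\le p(\lambda)/2$. As $p(\lambda)=\lambda\|u\|^2+\E(u)$, we obtain
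\begin{equation}\label{eq:two}
\tfrac12\lambda p(\lambda)\le\|R_\lambda G\|^2\le\lambda p(\lambda),\qquad0<\lambda\le\mu .
\end{equation}

Now let $\nu=\min(s,\mu)$ and $\lambda=\nu/16$. If $\pi(h)=0$, then $\|R_\lambda h\|\le\|L_CR_\lambda h\|/s\le\lambda\|h\|/s$. The resolvent identity $R_\lambda=\frac\lambda\nu R_\nu+(1-\frac\lambda\nu)R_\lambda R_\nu$, applied to $G-\pi(G)$, therefore gives
\[
\|R_\lambda G-\pi(G)\|\le\tfrac18\|R_\nu G\| .
\]
By \eqref{eq:two} and the monotonicity of $p$,
\[
\tfrac12\lambda p(\lambda)\le\pi(G)^2+\tfrac1{64}\nu p(\nu)\le\pi(G)^2+\tfrac14\lambda p(\lambda).
\]
Hence $\lambda p(\lambda)\le4\pi(G)^2$, and the lower bound on $p$ finishes the proof.
\end{proof}

Take $\mu=\Lambda/4$ and use $\pi(G)^2\le\|G\|^2\,\pi(G>0)$. For every smooth $G$ with $0\le G\le1$, we get the alternative
\begin{equation}\label{eq:alt}
\|G\|^2\le\frac8\Lambda\|L_CG\|_1\qquad\text{or}\qquad\pi(G>0)\ge\frac1{32}\min\Big(\frac s\Lambda,\frac14\Big).
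\end{equation}

\section{Variance reduction in two settings}\label{sec:results}

\subsection{On $\R^d$}

\subsubsection{Assumptions and result}

Assume only that $U$ is $C^2$, that $e^{-U}$ is integrable, and that the drift $C$ is $C^1$. For $f\in L^2(\pi)$ of mean zero, let
\[
\|f\|_{-1}=\sup\{\la f,\phi\ra:\ \phi\in C_c^\infty,\ \E(\phi)\le1\}.
\]
By the Kipnis--Varadhan theorem \cite{KV}, the reversible diffusion has asymptotic variance $\sigma_0^2(f)=2\|f\|_{-1}^2$, and satisfies the central limit theorem when this number is finite.

\begin{theorem}\label{th:Rd}
Suppose that the solution of \eqref{eq:diff} does not explode, and that $\sigma_0^2(f)<\infty$. If $X_0$ has law $\pi$, then $t^{-1/2}\int_0^tf(X_s)\,\mathrm ds$ converges in law to a centered normal variable, whose variance satisfies $\sigma_C^2(f)\le\sigma_0^2(f)$.
\end{theorem}

This removes assumptions (A4)--(A6) from the inequality of \cite{HNW}. The proof is the classical martingale approximation \cite{KLO}, together with the remark that the solution of the Poisson equation need not be integrable.

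\subsubsection{Proof of Theorem \ref{th:Rd}}

Let $B_n$ be the ball of radius $n$. The semigroup killed outside $B_n$ has as its adjoint in $L^2(\pi)$ the killed semigroup with drift $-C$, which is sub-Markov. Letting $n\to\infty$ gives $\pi P_t\le\pi$ for the semigroup $(P_t)$ of \eqref{eq:diff}. There is no explosion, so equality holds. The process is thus stationary, and it is ergodic by ellipticity.

By the Lax--Milgram theorem, there is $h_n\in H_0^1(B_n)$ with $L_Ch_n=f$ in $B_n$. It satisfies $\E(h_n)=\la f,h_n\ra\le\|f\|_{-1}\E(h_n)^{1/2}$. Subtract from $h_n$ its mean on $B_1$, and take a weak limit in $H^1_{\rm loc}$ along a subsequence. We get a function $h$ with
\[
L_Ch=f,\qquad\E(h)\le\|f\|_{-1}^2,
\]
and $h\in H^2_{\rm loc}$ by elliptic regularity.

For $\chi\in C_c^\infty$, It\^o's formula holds for $\chi h$, by approximation in $H^2$ and stationarity. Take $\chi=1$ on larger and larger balls. Since paths are bounded on $[0,t]$, we find
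\[
\int_0^tf(X_s)\,\mathrm ds=h(X_0)-h(X_t)+\sqrt2\int_0^t\nabla h(X_s)\cdot\mathrm dW_s .
\]
The law of $h(X_t)$ does not depend on $t$, so $t^{-1/2}(h(X_0)-h(X_t))\to0$ in probability. The ergodic theorem and the martingale central limit theorem give the result, with $\sigma_C^2(f)=2\E(h)\le\sigma_0^2(f)$. \qed

\subsection{On a compact manifold}

\subsubsection{Assumptions and result}

\begin{theorem}\label{th:main}
Let $M$ be a smooth compact connected Riemannian manifold without boundary, of dimension $d\ge3$, and let $U$ be smooth. Let $\gamma$ and $\beta$ be as in \eqref{eq:main}. There is a constant $K$ such that, for all $k\ge2$, the following hold.
\begin{enumerate}
\item Every smooth drift with $\|C\|_\infty\le k$ satisfies $V(C)\ge K^{-1}k^{-\gamma}(\log k)^{-\beta}$.
\item There is a smooth drift with $\|C\|_\infty\le k$ such that, for all $f\in L^2(\pi)$ of mean zero,
\[
\sigma_C^2(f)\le Kk^{-\gamma}(\log k)^{-\beta}\|f\|^2 .
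\]
\end{enumerate}
\end{theorem}

Since $V_*$ is finite and nonincreasing, it is enough to consider large $k$. We prove the first part now, and the second in Section \ref{sec:constr}.

\subsubsection{Proof of the lower bound}

Let $\|C\|_\infty\le k$. We must show that $\Lambda(C)\lesssim k^\gamma(\log k)^\beta$, so we may assume $\Lambda(C)\ge k^\gamma$. Set
\[
\Lambda=\min(\Lambda(C),k^{3/2}),\qquad m=s/\Lambda,\qquad\delta=K_0k/\Lambda,
\]
\[
N=\lceil(d+1)\log_2k\rceil,\qquad\rho=N\delta,
\]
where $K_0\ge1$ is a large constant. Since $1<\gamma<3/2$, both $\delta$ and $\rho$ are polynomially small in $k$, and $\delta^{-2}\le k=o(\Lambda)$.

Let $\psi$ be a smooth cutoff between two concentric balls whose radii lie in $[\delta,3\rho]$ and differ by $\delta$. For large $k$ it satisfies
\begin{equation}\label{eq:cut}
|L_C\psi|+|\nabla\psi|^2\lesssim k/\delta+\delta^{-2}\lesssim\Lambda/K_0,
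\end{equation}
with constants independent of $K_0$. Take the radii $\delta$ and $2\delta$, and $G=\psi$. If $K_0$ is large, the first alternative in \eqref{eq:alt} fails, so the second gives $m\lesssim\delta^d$. Together with \eqref{eq:Lambda} and the Poincar\'e inequality, this yields
\begin{equation}\label{eq:m}
\sqrt\Lambda\lesssim s=m\Lambda\lesssim\delta^d\Lambda .
\end{equation}

Fix a smooth $w$ with $\Var(w)=1$ and $\|L_Cw\|\le2s$. Put $e=|\nabla w|^2+\Lambda^{-1}|L_Cw|^2$. By \eqref{eq:Lambda},
\begin{equation}\label{eq:e}
\pi(e)\le8m^2\Lambda .
\end{equation}
We shall bound $\pi(e)$ from below, by applying Lemma \ref{lem:key} to bumps localized both in space and in the values of $w$. Below, $B$ is a ball of radius $\rho$. For a ball or an interval, a factor $3$ denotes the concentric triple.

\begin{lemma}\label{lem:window}
There is a constant $c>0$ with the following property. Let $I$ be an interval of length $\tau$, and let $y=\tau^{-2}\int_{3B\cap\{w\in3I\}}e\dpi$. If
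\[
\pi(3B\cap\{w\in3I\})\le Nm/200\qquad\text{and}\qquad N^4y\le cs,
\]
then $\pi(B\cap\{w\in I\})\lesssim2^{-N}+y/\Lambda$.
\end{lemma}

\begin{proof}
Let $I_0=I$, and obtain $I_{j+1}$ by extending $I_j$ by $\tau_j=\tau/(2(j+1)^2)$ on each side. All these intervals lie in $3I$. For $0\le j\le2N$, let $B_j$ be the ball concentric with $B$ of radius $\rho+j\delta$. Put $S_j=B_j\cap\{w\in I_j\}$ and $\omega_j=\pi(S_j)$.

For $j<2N$, let $G_j=\psi\,\phi(w)$, where $\psi$ is a cutoff between $B_j$ and $B_{j+1}$, and $\phi$ is a cutoff between $I_j$ and $I_{j+1}$. Then
\[
L_CG_j=\phi(w)L_C\psi+\psi\phi'(w)L_Cw-\psi\phi''(w)|\nabla w|^2-2\phi'(w)\nabla\psi\cdot\nabla w,
\]
and this vanishes almost everywhere outside $S_{j+1}\setminus S_j$. Use \eqref{eq:cut}, the bounds $|\phi'|^2+|\phi''|\lesssim\tau_j^{-2}$, and
\[
|L_Cw|/\tau_j\le\Lambda/K_0+K_0e/\tau_j^2 .
\]
We now fix $K_0$ large enough to obtain, for some constant $K$,
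\begin{equation}\label{eq:flux}
\|L_CG_j\|_1\le\frac\Lambda{16}(\omega_{j+1}-\omega_j)+K(j+1)^4y .
\end{equation}

Let $\theta=1/200$. Since $\omega_{2N}\le\theta Nm$, some $j\in[N,2N)$ has $\omega_{j+1}-\omega_j\le\theta m$. We claim that $\omega_j<\theta m$. Suppose not, and let $\mu=\theta s/(4\|G_j\|^2)$. We have $\theta m\le\|G_j\|^2\le\theta Nm\le\theta/4$, so $s\le\mu\le\Lambda/4$. If $c$ is small, \eqref{eq:flux} gives $\|L_CG_j\|_1\le\theta s/8=\mu\|G_j\|^2/2$. Moreover $\pi(G_j)\le\omega_{j+1}\le2\omega_j\le2\|G_j\|^2$. Lemma \ref{lem:key} then yields $1\le128\,\theta$, which is false.

For $i<j$ we thus have $\pi(G_i>0)<m/200$, so the first alternative in \eqref{eq:alt} holds for $G_i$. With \eqref{eq:flux}, this gives
\[
\omega_i\le\tfrac12\omega_{i+1}+8K(i+1)^4y/\Lambda .
\]
Iterating, and using $\sum_i2^{-i}(i+1)^4<\infty$, we get $\omega_0\lesssim2^{-N}+y/\Lambda$.
\end{proof}

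Let $P=\lceil K_1\rho^d/(Nm)\rceil$, where $K_1$ is a large constant. By \eqref{eq:m}, $\rho^d/(Nm)\gtrsim N^{d-1}$, so $P\ge2$ and $P\asymp\rho^d/(Nm)$. We now derive an improved local Poincar\'e inequality for $w$, using Maz'ya's truncation method \cite{Maz}.

\begin{lemma}\label{lem:local}
If $w_B$ is a median of $w$ on $B$, then
\[
\int_B|w-w_B|^2\dpi\lesssim\frac{\rho P}{\sqrt\Lambda}\int_{3B}e\dpi .
\]
\end{lemma}

\begin{proof}
We may assume $w_B=0$. For $a>0$, put
\[
\omega=\pi(B\cap\{w\ge2a\}),\qquad e_a=\int_{3B\cap\{a/2\le w\le3a\}}e\dpi .
\]
It suffices to prove
\begin{equation}\label{eq:level}
a^2\omega\lesssim\rho P\Lambda^{-1/2}e_a,
\end{equation}
to sum over $a\in2^{\Z}$, and to do the same for $-w$.

Suppose first that $\omega\le k^{-d}$. The function $\min((w-a)_+,a)$ vanishes on half of $B$, so the Sobolev inequality on $B$ gives $a^2\omega^{1-2/d}\lesssim e_a$. Hence $a^2\omega\lesssim k^{-2}e_a$. This implies \eqref{eq:level}, because $\rho\Lambda^{-1/2}\ge k^{-5/4}$.

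Suppose now that $\omega>k^{-d}$. Cut $[a,2a]$ into $P$ intervals of length $\tau=a/P$. Their triples lie in $[a/2,3a]$, and cover each point at most four times. If $K_1$ is large, more than three quarters of the intervals satisfy the first hypothesis of Lemma \ref{lem:window}. At least half of them satisfy $y\le8Pe_a/a^2$. Choose $I=[t,t+\tau]$ with both properties. It remains to show that
\begin{equation}\label{eq:y}
y\gtrsim\sqrt\Lambda\,\omega/\rho .
\end{equation}

If $N^4y>cs$, this follows from $s\gtrsim\sqrt\Lambda$ and $\omega/\rho\lesssim\rho^{d-1}\le N^{-4}$. Otherwise, Lemma \ref{lem:window} applies. The $L^1$ Poincar\'e inequality on $B$ for $\min((w-t)_+,\tau)$, followed by Cauchy--Schwarz, gives
\[
\Big(\frac\omega\rho\Big)^2\lesssim\Big(\frac1\tau\int_{B\cap\{w\in I\}}|\nabla w|\dpi\Big)^2\lesssim y\Big(2^{-N}+\frac y\Lambda\Big).
\]
So either \eqref{eq:y} holds, or $y\gtrsim2^N(\omega/\rho)^2\ge k\,\omega/\rho$. The latter also implies \eqref{eq:y}, since $k\ge\sqrt\Lambda$.
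\end{proof}

To conclude, take balls $B$ of radius $\rho$ whose halves cover $M$ and whose triples have bounded overlap. Let $(\chi_B)$ be a subordinate partition of unity with $|\nabla\chi_B|\lesssim1/\rho$, and let $\tilde w=\sum_Bw_B\chi_B$. Then $\tilde w-w=\sum_B(w_B-w)\chi_B$ and $\nabla\tilde w=\sum_B(w_B-w)\nabla\chi_B$. By the Poincar\'e inequality on $M$,
\[
1=\Var(w)\lesssim\|w-\tilde w\|^2+\E(\tilde w)\lesssim\rho^{-2}\sum_B\int_B|w-w_B|^2\dpi .
\]
Lemma \ref{lem:local}, \eqref{eq:e} and \eqref{eq:m} now give
\[
1\lesssim\frac{Pm^2\sqrt\Lambda}\rho\asymp\frac{\rho^{d-1}m\sqrt\Lambda}N\lesssim N^{d-2}\delta^{2d-1}\sqrt\Lambda\asymp N^{d-2}k^{2d-1}\Lambda^{-(4d-3)/2}.
\]
This says that $\Lambda\lesssim k^\gamma(\log k)^\beta$. In particular $\Lambda<k^{3/2}$ for large $k$, so $\Lambda=\Lambda(C)$. The first part of Theorem \ref{th:main} follows. \qed

\section{Construction of the drift}\label{sec:constr}

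The notation of this section is independent of that of the preceding proof.

\subsection{Reduction to a cylinder}

We work on the flat cylinder $\Omega=\T^{d-1}\times[0,1]$ with Lebesgue measure, where $\T=\R/\Z$. We write $g_A$ for the mean of $g$ on a set $A$. Call a field $J$ on $\Omega$ \emph{admissible} if it is smooth, divergence-free, and vanishes near $\partial\Omega$. For such $J$, let $b_J(g)$ be the supremum of $\int g\,J\cdot\nabla\eta$ over all Lipschitz $\eta$ that vanish near $\partial\Omega$ and satisfy $\int|\nabla\eta|^2\le1$.

Two constants depending only on $d$, a number $\Theta\ge2$ and an odd integer $K'\ge3$, will be fixed in Section \ref{sec:tanks}. Let $N$ be a large odd integer, and let $n$ be a multiple of $N$ with $N\asymp\log n$ and $\Theta^N\le n$. Let $r$ be a multiple of $4K'$, with
\begin{equation}\label{eq:param}
r\asymp n^{2d-2}N^{2-d},\qquad\text{and put}\qquad\delta=1/n,\qquad\ell=\delta/r .
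\end{equation}

\begin{prop}\label{prop:cyl}
There is an admissible $J$ with $|J|\lesssim1$ such that, for all $g\in H^1(\Omega)$,
\[
\int_\Omega|g-g_\Omega|^2\lesssim R(g):=\ell^2\int_\Omega|\nabla g|^2+r^2b_J(g)^2 .
\]
\end{prop}

\begin{proof}[Proof of the second part of Theorem \ref{th:main}, assuming Proposition \ref{prop:cyl}]
We first build a homeomorphism $\Psi$ from the interior of $\Omega$ onto an open subset of $M$ of full measure, which is locally bi-Lipschitz with a uniform constant.

The cylinder embeds smoothly in $\R^d$, hence in $M$. Take a smooth triangulation of $M$ in which its image is a subcomplex \cite[Theorem 10.6]{Mun}. Form an abstract complex by adding the remaining $d$-simplices one at a time, each glued along a single facet that it shares with an earlier simplex. This is possible because $M$ is connected. The union of two simplices glued along a facet is piecewise linearly homeomorphic to the first one, by a map that fixes the other facets of the first one. So the final complex is bi-Lipschitz equivalent to $\Omega$. Its natural map to $M$ is onto, is a diffeomorphism on each simplex, and is injective on the interior. This gives $\Psi$.

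Let $\kappa=r/\ell$, and define $C^0$ by requiring that the vector measure $C^0\pi$ be the push-forward of $\kappa J\,\mathrm dx$ by $\Psi$. Then $|C^0|\lesssim\kappa$, and $\dv(C^0e^{-U})=0$ in the weak sense. Test functions that vanish near $\partial\Omega$ can be transported to $M$ and extended by zero. Proposition \ref{prop:cyl}, applied to $g\circ\Psi$, therefore gives
\begin{equation}\label{eq:C0}
\Var(g)\lesssim\ell^2\big(\E(g)+b_{C^0}(g)^2\big),\qquad g\in H^1(M).
\end{equation}

To smooth $C^0$, apply the Hodge heat semigroup for a short time to the co-closed $1$-form dual to $C^0e^{-U}$. This produces smooth drifts $C$ with $\|C\|_\infty\lesssim\kappa$ that are arbitrarily close to $C^0$ in $L^d$. By the H\"older and Sobolev inequalities, applied to $g-\pi(g)$,
\[
|b_C(g)-b_{C^0}(g)|\lesssim\|C-C^0\|_{L^d}\,\E(g)^{1/2}.
\]
So \eqref{eq:C0} holds for some such $C$, and Lemma \ref{lem:var} gives $\Lambda(C)\gtrsim\ell^{-2}$. By \eqref{eq:param},
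\[
\kappa=nr^2\asymp n^{4d-3}N^{4-2d},\qquad\ell^{-2}=n^2r^2\asymp n^{4d-2}N^{4-2d}\asymp\kappa^\gamma N^\beta .
\]
Given a large $k$, choose $N$ close to a small constant times $\log k$. Then choose $n$ so that $\kappa\asymp k$ and $\|C\|_\infty\le k$. We get $\Lambda(C)\gtrsim k^\gamma(\log k)^\beta$.
\end{proof}

The rest of this section proves Proposition \ref{prop:cyl}.

\subsection{Thin pipes}

The field $J$ consists of disjoint closed pipes of width comparable to $\ell$. Fast flow in a thin pipe acts as a large diffusivity, as discovered by Taylor \cite{Tay}. Disjoint pipes in dimension at least three are also the building blocks of the flows in \cite{DS,Kum}.

Consider a finite set of \emph{nodes} $v$, with positions $x_v\in\Omega$ that need not be distinct. Let $v\mapsto v^+$ be a permutation whose cycles have length at least $3$. We call this a \emph{network} if $|x_v-x_{v^+}|\lesssim\ell$, every ball of radius $\ell$ contains $O(1)$ nodes, and every point of $\Omega$ is within $O(\ell)$ of a node.

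\begin{lemma}\label{lem:pipes}
For any network, there are a constant $K$, an admissible $J$ with $|J|\lesssim1$, and functions $m_v$ supported in $B(x_v,K\ell)$, with $\int m_v=1$ and $|m_v|\lesssim\ell^{-d}$, such that the following holds. For all $g$ and all real numbers $(\phi_v)$, with $g_v=\int gm_v$,
\begin{equation}\label{eq:pipes}
\ell^d\Big(\sum_v(\phi_{v^+}-\phi_v)g_v\Big)^2\lesssim b_J(g)^2D(\phi),
\end{equation}
where
\[
D(\phi)=\sum_{|x_v-x_{v'}|\le K\ell}(\phi_v-\phi_{v'})^2+\sum_{\dist(x_v,\partial\Omega)\le K\ell}\phi_v^2 .
\]
All constants depend only on $d$ and on those in the definition of a network.
\end{lemma}

\begin{proof}
Move the nodes one at a time by at most $3\ell$, to points at distance at least $\ell$ from $\partial\Omega$. This only affects $K$. Let $K_2\ell$ be an a priori bound for the step lengths after the moves, with $K_2\ge3$. We require each new position to be at distance at least $c\ell$ from the affine span of any three or fewer nodes already placed within $6K_2\ell$ of the old position. This excludes the $c\ell$-neighborhoods of $O(1)$ subspaces of dimension at most $2$. Since $d\ge3$, it is possible for a small constant $c$.

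Any three or four nodes at mutual distances at most $5K_2\ell$ now span a uniformly nondegenerate simplex. So the segments $S_v=[x_v,x_{v^+}]$ have length $\asymp\ell$, consecutive ones meet at an angle bounded below, and all other pairs are at distance $\gtrsim\ell$. Let $Y_v$ be the union of the two half-segments ending at $x_v$. There is $\varepsilon\asymp\ell$, with $\varepsilon<\ell/2$, such that
\[
\dist(Y_{v'},S_v)\ge5\varepsilon\ \text{ if }v'\notin\{v,v^+\},\qquad\dist(Y_{v'},x_v)\ge5\varepsilon\ \text{ if }v'\ne v .
\]

Let $\vartheta$ be a smooth probability density supported in $B(0,\varepsilon)$, with $\vartheta\lesssim\ell^{-d}$. Put $J=\sum_vJ_v$, where
\[
J_v(x)=\ell^{d-1}(x_{v^+}-x_v)\int_0^1\vartheta\big(x-x_v-t(x_{v^+}-x_v)\big)\,\mathrm dt .
\]
We have $\dv J_v=\ell^{d-1}\big(\vartheta(\cdot-x_v)-\vartheta(\cdot-x_{v^+})\big)$. So $J$ is admissible, and $|J|\lesssim1$.

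Let $S=\bigcup_vS_v$. For a large constant $K_3$, the functions
\[
\Big(1-\frac{\dist(x,Y_v)}{3\varepsilon}\Big)_++\min\Big(1,\Big(\frac{\dist(x,S)}\varepsilon-1\Big)_+\Big)\Big(1-\frac{|x-x_v|}{K_3\ell}\Big)_+
\]
have sum at least $1/3$. Dividing by the sum gives a partition of unity $(\chi_v)$ with $|\nabla\chi_v|\lesssim1/\ell$. It satisfies $\chi_v=1$ on $B(x_v,\varepsilon)$, and $\chi_v+\chi_{v^+}=1$ on the support of $J_v$. Set $m_v=\ell^{1-d}J_v\cdot\nabla\chi_{v^+}$. Integration by parts gives $\int m_v=1$.

Finally, let $\eta=\zeta\sum_v\phi_v\chi_v$, where the cutoff $\zeta$ is $0$ within $\ell/4$ of $\partial\Omega$ and $1$ beyond distance $\ell/2$. Then
\[
\int g\,J\cdot\nabla\eta=\ell^{d-1}\sum_v(\phi_{v^+}-\phi_v)g_v .
\]
Since $\sum_v\nabla\chi_v=0$, we also have $\int|\nabla\eta|^2\lesssim\ell^{d-2}D(\phi)$. This proves \eqref{eq:pipes}.
\end{proof}

\subsection{A cycle of tanks}

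Divide $\Omega$ into cubic \emph{cells} of side $\delta$, and each cell into \emph{subcubes} of side $\delta'=\delta/K'$. A \emph{brick} is a uniformly bi-Lipschitz image of a box with sides between $\ell$ and $3\delta$.

We shall partition $\Omega$, up to null sets, into closed sets $T_i$ of volume $\lesssim\delta^d$, called \emph{tanks}. They are indexed by the vertices of a cycle $\Z/n_*\Z$, and have three properties.

\begin{description}
\item[(T1)] There is a closed face-to-face path of distinct subcubes that consists of a nonempty portion in $T_0$, then a nonempty portion in $T_1$, and so on around the cycle.
\item[(T2)] There is a family of bricks $b$, each contained in a tank, that covers $\Omega$ with bounded overlap and satisfies, for all $g$,
\[
\sum_i\int_{T_i}|g-g_{T_i}|^2\lesssim\sum_b\int_b|g-g_b|^2 .
\]
\item[(T3)] For any fixed $K$, one can assign to each $x\in\Omega$ an arc $I(x)$ of the cycle as follows. The arc contains the indices of all tanks within $K\ell$ of $x$, and contains $0$ if $\dist(x,\partial\Omega)\le K\ell$. If $|I(x)|$ is its number of edges, then for every edge $t$ of the cycle,
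\[
\int_{\{x:\ t\in I(x)\}}|I(x)|\,\mathrm dx\lesssim\delta^d .
\]
\end{description}

The first property provides a channel for the flow, the second allows us to stir the tanks, and the third controls the leaks.

\begin{lemma}\label{lem:tanks}
If tanks satisfying \textup{(T1)--(T3)} exist, then Proposition \ref{prop:cyl} holds.
\end{lemma}

\begin{proof}
We use a network with two kinds of cycles.

\emph{Loops.} Cut the box of each brick into a grid of equal small boxes with sides in $[\ell/4,\ell/3]$. For each axis-parallel line of this grid, take a cycle that runs along the line and back, with two nodes at the image of the center of each small box. Each loop has $O(r)$ nodes.

\emph{Strands.} Let $\Gamma$ be the closed polygon through the centers of the subcubes in (T1). Take the translates $\Gamma+\xi$, where $\xi\in\ell\Z^d$, $\xi_1+\dots+\xi_d=0$ and $|\xi|_\infty\le\delta'/8$. Put nodes on them at spacing $\ell$. There are $\asymp r^{d-1}$ strands. Their nodes have bounded density, because the vectors $\xi$ have distinct projections along each coordinate axis.

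Let $J$ and $g_v$ be given by Lemma \ref{lem:pipes}. We apply \eqref{eq:pipes} twice.

\emph{Step 1: inside the tanks.} For a loop node $v$, let $\bar g_v$ be the mean of $g_{v'}$ over the nodes $v'$ of its loop. Let $F_1=\sum(g_v-\bar g_v)^2$, summed over loop nodes. Choose $\phi$ equal to zero on the strands and at one node of each loop, with $\phi_{v^+}-\phi_v=g_v-\bar g_v$ on the loops. The sum in \eqref{eq:pipes} equals $F_1$, and $D(\phi)\lesssim\sum_v\phi_v^2\lesssim r^2F_1$. Hence $\ell^dF_1\lesssim R(g)$.

On the image of each small box, replace $g$ by its mean, and replace the corresponding numbers $g_v$ by the same mean. By the Poincar\'e inequality on balls of radius $O(\ell)$, the total squared error is $\lesssim\ell^2\int|\nabla g|^2$, where each node has weight $\ell^d$. On a product grid, the sum of squared deviations from the mean is at most the sum, over all axis-parallel lines, of the squared deviations from the mean on the line. Therefore $\sum_b\int_b|g-g_b|^2\lesssim\ell^dF_1+\ell^2\int|\nabla g|^2$. By (T2),
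\begin{equation}\label{eq:inside}
\sum_i\int_{T_i}|g-g_{T_i}|^2\lesssim R(g).
\end{equation}

\emph{Step 2: along the cycle.} Consider the piece of $\Gamma$ of length $\delta'/2$ whose midpoint is the center of the first subcube in $T_i$. Call its translates the $i$-th \emph{ramps}. They stay at distance at least $\delta'/8$ from the boundary of that subcube. Let $\hat g_i$ be the mean of $g_v$ over the $\asymp r^d$ steps $v\to v^+$ of these ramps. By Cauchy--Schwarz,
\begin{equation}\label{eq:hat}
\delta^d|\hat g_i-g_{T_i}|^2\lesssim\int_{T_i}|g-g_{T_i}|^2 .
\end{equation}

Let $\hat g$ be the mean of the $\hat g_i$. Put $\alpha_i=\hat g_i-\hat g$ and $F_2=\sum_i\alpha_i^2$. Define $H$ on the cycle by $H_0=0$ and $H_{i+1}-H_i=\alpha_i$. On each strand, let $\phi$ go linearly from $H_i$ to $H_{i+1}$ along the $i$-th ramp, and stay constant between ramps. On the loops in $T_i$, let $\phi=H_i$. The sum in \eqref{eq:pipes} is then $F_2$ times the number of strands, hence $\asymp r^{d-1}F_2$.

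A strand node in $T_i$ has $|\phi_v-H_i|\le|\alpha_i|$, and there are $O(r^d)$ such nodes. If $i$ and $i'$ belong to $I(x)$, then $(H_i-H_{i'})^2\le|I(x)|\sum_{t\in I(x)}\alpha_t^2$, where $t$ stands for the edge from $t$ to $t+1$. Average this bound over $x\in B(x_v,\ell)\cap\Omega$ for each node $v$. Using (T3) with the constant $K+1$, we get
\[
D(\phi)\lesssim r^dF_2+\ell^{-d}\int_\Omega|I(x)|\sum_{t\in I(x)}\alpha_t^2\,\mathrm dx\lesssim r^dF_2 .
\]
So \eqref{eq:pipes} gives $\delta^dF_2\lesssim r^2b_J(g)^2\le R(g)$. With \eqref{eq:inside} and \eqref{eq:hat}, this yields $\int_\Omega|g-\hat g|^2\lesssim R(g)$.
\end{proof}

\subsection{The order of the tanks}

We now define a closed face-to-face walk through the cells. Each visit to a cell will give one tank. The walk sweeps $\Omega$ from bottom to top, and comes back down through a single column.

Index the cells by $(u,a,j)$, with $u\in\Z/n\Z$, $a\in(\Z/n\Z)^{d-2}$ and \emph{height} $j\in\{1,\dots,n\}$. We write $|u|$ and $|a|$ for the distances to $0$ in the maximum norm. Let $Q=\lfloor n^{1/4}\rfloor$, and let the \emph{zone} $Z$ be the union of the cells with $|u|\le2Q$.

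The cells outside $Z$ with given $(a,j)$ form a \emph{row}. Number the classes of $a$ modulo $N$ by $p=1,\dots,N^{d-2}$, starting with the class of $0$. Note that $N^{d-2}\le Q$. The rows of height $j$ and class $p$ form the \emph{layer} $(j,p)$.

A cell of $Z$ has \emph{radius} $q=\max(|u|,|a|)$ and \emph{label} $\min(j,j_q)$, where
\[
j_q=\min\Big(n,\Big\lceil n\,\frac{\log(q+1)}{\log(Q+1)}\Big\rceil\Big).
\]
Thus $j_0=0$, $j_q=n$ for $q\ge Q$, and
\begin{equation}\label{eq:jq}
j_{q+1}-j_q\asymp\frac n{(q+1)\log n},\qquad0\le q<Q .
\end{equation}
This logarithmic profile insulates the return column, which is needed when $d=3$.

For $1\le j\le n$, the cells with label $j$ are of two kinds. There are the cells of $Z$ at height $j$ with $j_q\ge j$. If $j=j_q$ for some $q<Q$, there are also the cells of that radius $q$ above height $j$. Since $d\ge3$, together they form a face-connected set of $O(Qn^{d-2})$ cells. By going around a spanning tree, one can tour this set between any two prescribed cells, visiting each cell $O(1)$ times.

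The walk has $n$ \emph{stages}. Stage $j$ starts at $(2Q,0,j)$ and proceeds as follows.
\begin{enumerate}
\item It crosses all rows of height $j$, layer after layer, starting with $a=0$ and alternating between the two directions. Within a layer, the rows are ordered so that consecutive values of $a$ differ by $N$ in one coordinate. To go from a row of class $p$ to the next row, the walk continues straight into $Z$ until $|u|=Q+p$, changes $a$ along a shortest path, and turns back.
\item After the last row, it enters $Z$, tours the cells with label $j$, and ends at $(2Q,0,j)$.
\item If $j<n$, it steps up. If $j=n$, it goes straight to $(0,0,n)$, down to $(0,0,1)$, and straight back to the starting cell $(2Q,0,1)$.
\end{enumerate}

The first visit of stage $1$ has index $0$. The following properties are read off from the definition.
\begin{itemize}
\item Each cell outside $Z$ is visited once, and is crossed in the $u$ direction. Each cell of $Z$ is visited at least once and $O(1)$ times.
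\item Each stage has $\asymp n^{d-1}$ steps, and each layer takes $\asymp\tau:=n^{d-1}N^{2-d}$ steps. Items 2 and 3 take $O(Qn^{d-2})=O(\tau)$ steps.
\item Apart from the two horizontal legs of the return, a cell of $Z$ is visited only during the stage given by its label. Here label $0$ means stage $n$.
\end{itemize}

\subsection{The shape of the tanks}\label{sec:tanks}

\subsubsection{Inside the zone}

Fix an odd subdivision of the faces of the cells, fine enough for each step of the walk to get its own \emph{port}, that is, the center of a subface of the face it crosses. On a face that is crossed only once, use the center of the face.

Since $d\ge3$, the entry and exit ports of the different visits to a cell can be joined by pairwise disjoint arcs in that cell. Only finitely many patterns occur. So there is an odd $K'$, depending only on $d$ and refining the subdivision of the faces, such that these arcs can be replaced by disjoint face-to-face paths of subcubes.

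Give each visit its path. Then give each remaining subcube of the cell, one at a time, to a visit that already owns a face-adjacent subcube of that cell. This defines the tanks in $Z$. Each is a face-connected union of $O(1)$ subcubes. As its bricks, take its subcubes and its unions of two face-adjacent subcubes. The inequality in (T2) holds for such a tank, by chaining through $O(1)$ bricks.

\subsubsection{Outside the zone}

Write points as $(x_1,y,z)\in\T\times\T^{d-2}\times[0,1]$, and let $c_a$ be the $y$-coordinate of the centers of the cells with index $a$. Define
\[
\psi_p(y)=\max_{a\text{ of class }p}\Theta^{-|y-c_a|_\infty/\delta},\qquad h_p=\frac{\delta\,\psi_p}{\sum_{p'}\psi_{p'}},\qquad z_p=h_1+\dots+h_p,
\]
with $z_0=0$. If $a$ has class $p$, the tank of the cell $(u,a,j)$ is the set of points such that $x_1$ lies in the interval of index $u$ and
\[
|y-c_a|_\infty\le N\delta/2,\qquad z_{p-1}(y)\le z-(j-1)\delta\le z_p(y).
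\]
These tanks tile $\Omega\setminus Z$. The tanks of a layer fill the region between two graphs, and these regions are stacked in the order in which the walk visits the layers.

Suppose that $|y-c_a|_\infty\le\delta/4$. Then $\psi_p(y)\ge\Theta^{-1/4}$, while the other weights have sum $O(\Theta^{-3/4})$, uniformly in $\Theta\ge2$. Fix $\Theta$ so large that $h_p(y)\ge3\delta/4$ for such $y$. The tank then contains the central line of subcubes of its cell in the $u$ direction. Together with the paths chosen in $Z$, this gives (T1).

With $\Theta$ fixed, we have $\sum_p\psi_p\asymp1$. Hence $h_p\asymp\delta\psi_p$ and $|\nabla h_p|\lesssim h_p/\delta$. It follows that the $z_p$ are uniformly Lipschitz, that each tank has volume $\lesssim\delta^d$, and that
\begin{equation}\label{eq:thick}
h_p\gtrsim\delta\,\Theta^{-N/2}\ge\delta n^{-1/2},\qquad\text{so that}\qquad h_p\ge\ell .
\end{equation}

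Let us check (T2) for one of these tanks, translating the indices so that its own is $a=0$. For $|a|<N/2$, let $A_a$ be the part of the tank where $|y-c_a|_\infty\le\delta/2$. Its volume is $\asymp\delta^d\Theta^{-|a|}$. Let $b_a$ be the union of the $A_{a'}$ with $|a'-a|\le1$. This is a brick: with $h=\delta\Theta^{-|a|}$, it is the image of a box under the uniformly bi-Lipschitz map
\[
(x_1,y,t)\mapsto\big(x_1,\ y,\ (j-1)\delta+z_{p-1}(y)+t\,h_p(y)/h\big),\qquad0\le t\le h .
\]

Give each $a\ne0$ a parent $a^*$ with $|a^*-a|=1$ and $|a^*|=|a|-1$, and put $\Delta_a=g_{A_a}-g_{A_{a^*}}$. Both sets fill a fixed proportion of $b_a$, so
\[
\delta^d\Theta^{-|a|}\Delta_a^2\lesssim\int_{b_a}|g-g_{b_a}|^2 .
\]
By Cauchy--Schwarz, $|g_{A_{a'}}-g_{A_0}|^2\lesssim\sum_a\Theta^{(|a'|-|a|)/2}\Delta_a^2$, where $a$ runs over the chain of parents leading from $a'$ to $0$. An index has at most $(2t+1)^{d-2}$ descendants in generation $t$. Hence
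\[
\sum_{a'}\Theta^{-|a'|}|g_{A_{a'}}-g_{A_0}|^2\lesssim\sum_{a\ne0}\Theta^{-|a|}\Delta_a^2\sum_{t\ge0}(2t+1)^{d-2}\Theta^{-t/2}\lesssim\sum_{a\ne0}\Theta^{-|a|}\Delta_a^2 .
\]
Multiply by $\delta^d$, and add the bounds $\int_{A_a}|g-g_{A_a}|^2\le\int_{b_a}|g-g_{b_a}|^2$. This proves (T2).

\subsection{The leaks}

It remains to verify (T3). If $x$ is within $K\ell$ of only one tank, and farther than $K\ell$ from $\partial\Omega$, let $I(x)$ be a single vertex. Call the other points \emph{contact points}.

\subsubsection{Away from the zone}

Consider contact points at distance more than $K\ell$ from $Z$. The layers have Lipschitz boundaries and, by \eqref{eq:thick}, thickness at least $\ell$. So $B(x,K\ell)$ meets $O(1)$ consecutive layers. If it meets $\partial\Omega$, these include the first or the last layer. We can therefore take for $I(x)$ the time span of these layers, extended to $0$ if necessary. Then $|I(x)|\lesssim\tau$, and a given edge $t$ concerns only $O(1)$ layers.

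The contact points in one layer have volume $O(\ell)$. Indeed, they lie within $O(\ell)$ of the two graphs that bound the layer, or their projection to $\T^{d-1}$ lies within $O(\ell)$ of a face of the $\delta$-grid. The latter projections have measure $O(\ell/\delta)$, and the layer has thickness at most $\delta$. The contribution to (T3) is thus
\[
\lesssim\ell\tau=\frac{n^{d-2}N^{2-d}}r\asymp n^{-d}=\delta^d .
\]

\subsubsection{Near the zone}

Assign each remaining contact point to a cell of $Z$ within distance $K\ell$. The points assigned to one cell have volume $\lesssim\ell\delta^{d-1}=\delta^d/r$, because they are close to faces of subcubes. For all of them we use a single arc. It must contain the indices of all tanks within $2K\ell$ of the cell, and $0$ if the cell touches $\partial\Omega$.

It suffices to show that, for each edge $t$, the lengths of the arcs containing $t$ have sum $\lesssim r\asymp n^{2d-2}N^{2-d}$ over all cells. We distinguish three types of cells, with the convention $j_{-1}=0$.

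\begin{enumerate}
\item \emph{Cells touching the horizontal legs of the return, and cells of height $n$ with $q\le Q$.} There are $O(Q^{d-1})$ of them, and any arc has length $O(n^d)$. The sum is $O(n^{d+(d-1)/4})=o(r)$, since $d\ge3$.

\item \emph{Other cells with $q>Q$ or $j<j_{q-1}$.} For such a cell and its neighbors in $Z$, the label equals the height. All nearby tanks, including those outside $Z$, thus belong to the stages $j-1$, $j$, $j+1$. The arc covering these stages has length $O(n^{d-1})$, and a given $t$ concerns $O(Qn^{d-2})$ cells. The sum is $O(Qn^{2d-3})=o(r)$.

\item \emph{Other cells with $q\le Q$ and $j\ge j_{q-1}$.} The labels of the cell and its neighbors lie between $j_{q-1}-1$ and $j_{q+1}$. We take the arc covering these stages. By \eqref{eq:jq}, its length is $\lesssim n^d/((q+1)\log n)$, and a given $t$ concerns $O(1)$ values of $q$. There are $O(n(q+1)^{d-2})$ cells of radius $q$. So the sum is
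\[
\lesssim n^{d+1}Q^{d-3}/\log n .
\]
This is $\asymp r$ for $d=3$, and $o(r)$ for $d\ge4$.
\end{enumerate}

In the last two cases, stages are counted modulo $n$, and the chosen arc does contain $0$ whenever the cell touches $\partial\Omega$. This proves (T3). By Lemma \ref{lem:tanks}, Proposition \ref{prop:cyl} holds, and the proof of Theorem \ref{th:main} is complete. \qed

\section{Extensions}\label{sec:ext}

We keep the assumptions of Theorem \ref{th:main}.

\subsection{Growing perturbation}

It is shown in \cite{HNW} that $V(kC)=O(k^{-2})$ if the spectrum of $iL^{-1/2}(C\cdot\nabla)L^{-1/2}$ avoids a neighborhood of $0$, and it is asked there whether this can happen. Theorem \ref{th:main} rules it out. In fact, it rules out $V(kC)=O(k^{-\gamma'})$ for every $\gamma'>\gamma$, even if the normalized drift $C$ is allowed to depend on $k$.

\subsection{Relaxation of averages}

The relaxation time of time averages is comparable to $1/s$, see \cite{EL,SW}. If $\|C\|_\infty\le k$ and $\Lambda(C)\ge k^\gamma$ with $k$ large, then \eqref{eq:m} gives
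\[
s\lesssim k^{d-(d-1)\gamma}=k^{(3d-2)/(4d-3)} .
\]
So every drift of optimal order has a relaxation time of averages much longer than $1/k$, although its asymptotic variance is much smaller than $1/k$.

\section{Conclusion}\label{sec:concl}

Theorem \ref{th:main} gives the order of the optimal variance, with constants that we have not tried to estimate. The drifts that attain it oscillate on a very small scale, so they describe the limits of the method and are not meant as a practical sampler.

The case $d=2$ is not covered, since pipes cannot cross on a surface. We also leave open the optimal order on $\R^d$, which should depend on the tails of $\pi$, and the optimal order when the constraint is on the $L^2(\pi)$ norm of the drift.

\end{document}
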